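# When Does Replenishment Force Square-Root Regret in Online Linear Programming?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online linear programming (OLP) with replenishment, orders are served from an inventory that starts empty and is refilled at random. Polylogarithmic regret is known under non-degeneracy assumptions, while a particular degenerate instance is known to force regret of order $\sqrt T$. We determine which instances are hard. The answer depends only on the set $D$ of optimal fluid dual prices, through a property that we call the *Leontief condition*. For a polytope, it says that each extreme direction in which prices can rise within $D$ is blocked by a single facet.

For every bounded distribution satisfying a mild noise assumption, the optimal regret is $o(\sqrt T)$ if the condition holds and $\Theta(\sqrt T)$ if it fails. For finite-support distributions, one algorithm that knows neither the arrival probabilities nor the replenishment rates achieves $O(\log T)$ regret whenever the condition holds. The logarithm cannot be removed, even with one resource. Continuous rewards produce intermediate rates. We find a spectrum of tight exponents, including $T^{1/4}$ for an instance with uniform rewards whose regret without replenishment is $O(\log^2T)$.

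## 1. Introduction

Online linear programming describes a firm that sees orders one at a time and must accept or reject each on the spot. An accepted order pays a reward and draws on several resources. Performance is measured by regret against the best decisions in hindsight. The model includes network revenue management, online packing and the multi-secretary problem. When all inventory is present at the start and there are finitely many order types, regret is bounded, whether or not the fluid linear program (LP) is degenerate.

Chen et al. (2026) studied the version in which inventory starts at zero and is replenished stochastically. They proved $\widetilde O(\sqrt T)$ regret for all bounded distributions and polylogarithmic regret under non-degeneracy. They also constructed a degenerate instance on which every policy loses $\Omega(\sqrt T)$. This leaves open which instances are hard. The question is a practical one, since a firm that matches its supply rates to the demand it intends to serve creates a degenerate fluid LP.

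We show that degeneracy is not the dividing line. In the hard instance of Chen et al., a bundle of two resources pays 5, and the cheapest order for either resource alone pays 3. If the bundle pays 3 or 6 instead, the LP stays degenerate but the regret drops to $O(\log T)$. What matters is whether each shortage has one best remedy. At reward 5, a shortage of the first resource can be relieved by rejecting single orders or by rejecting bundles. The better choice depends on whether the second resource will run short later. The Leontief condition says precisely that no such dilemma exists.

### 1.1 Theoretical Results and Technical Contributions

| Distribution | Chen et al. (2026) | This paper |
|---|---|---|
| Bounded, Leontief | $\widetilde O(\sqrt T)$; polylogarithmic if non-degenerate | $o(\sqrt T)$ (Theorem 1) |
| Bounded, not Leontief | $\Omega(\sqrt T)$ for one instance | $\Theta(\sqrt T)$ for every instance (Theorem 2) |
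| Finite support, Leontief | $O(\log T)$ if non-degenerate, otherwise $\widetilde O(\sqrt T)$ | $O(\log T)$ (Theorem 3), tight (Theorem 4) |
| One resource, reward exponent $\beta$ | $\widetilde O(\sqrt T)$ | $\widetilde\Theta\big(T^{\frac12-\frac1{2(2+\beta)}}\big)$ (Theorem 4) |

*Table 1. Summary of results. Theorem 2 uses Assumption 1, which holds whenever replenishment is random in every direction given the order.*

**(1) Bounded Distributions.** The hindsight problem has a dual whose prices decrease over time. We show that its value function remains affine on $D$ exactly when the Leontief condition holds. In that case an online planner can match it on every path. Otherwise the value function has two different supporting hyperplanes. An online policy must choose between them before it sees the second half of the horizon.

**(2) Finite-Support Distributions.** We spread the planner's actions so that each is no larger than a constant times one block's noise. This permits blocks of logarithmic length and gives $O(\log T)$ regret. Under Assumption 1, the optimal regret is therefore either $O(\log T)$ or $\Theta(\sqrt T)$.

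**(3) Single-Resource Distributions.** One resource always satisfies the condition, but a safety stock still has a cost. We prove an $\Omega(\log T)$ bound for a finite-support instance. For continuous rewards, the classical regret exponent $\frac12-\frac1{2(1+\beta)}$ becomes $\frac12-\frac1{2(2+\beta)}$.

**Additional Considerations: Information and Input Models.** All lower bounds hold when the distribution is known. The policy of Theorem 1 uses the distribution, while that of Theorem 3 learns it. Theorem 3 rests on a pathwise guarantee and also covers random-permutation input, a direction proposed by Chen et al. We make no claims about running time.

## 2. Literature Review

**OLP with Initial Inventory.** Agrawal et al. (2014) gave near-optimal algorithms for general input. For finitely many types, bounded regret without non-degeneracy was obtained by Arlotto and Gurvich (2019), Bumpensanti and Wang (2020) and Vera and Banerjee (2021). For continuous rewards, Li and Ye (2022) proved polylogarithmic bounds under non-degeneracy, and Jiang et al. (2025) and Chen and Wang (2025) relaxed that assumption. Besbes et al. (2024) found the spectrum $T^{\frac12-\frac1{2(1+\beta)}}$ for the multi-secretary problem, and Zhang (2026) sharpened its logarithmic factors.

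**OLP with Replenishment.** Vera et al. (2024) obtained bounded regret for known finite-support distributions when restocking is slow. The closest work is Chen et al. (2026). We borrow their warm-up phase, logarithmic blocks and per-type acceptance counters. Our lower bound splits the horizon into halves, as theirs does.

**Pathwise Optimal Control.** The name of our condition comes from Leontief substitution systems (Veinott 1968, Cottle and Veinott 1972). One direction of Lemma 1 is a form of the nonsubstitution theorem for these systems. Our restoring trades play the role of the reflection map of Harrison and Reiman (1981), and Yang (1993) studied least controls in related systems. Pathwise solutions have been implemented in queueing networks through short review periods and logarithmic safety stocks (Harrison 1998, Bell and Williams 2001, Meyn 2003). Our contribution is a condition that is both necessary and sufficient for small hindsight regret, together with the resulting rates.

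## 3. Problem Formulation and Preliminaries

There are $m$ resources and $T$ periods. The tuples $Z_t=(r_t,a_t,b_t)\in\mathbb R\times\mathbb R^m\times\mathbb R^m_+$ are i.i.d. with law $\mathcal P$. After seeing $Z_t$, the policy chooses $x_t\in\{0,1\}$ and earns $r_tx_t$. Inventory evolves as
$$\ell_t=\ell_{t-1}+b_t-a_tx_t,\qquad \ell_0=0,$$
and decisions are *feasible* if $\ell_t\ge0$ for all $t$.

Let $R^*$ be the best feasible reward in hindsight and $R^\pi$ the reward of policy $\pi$. The regret of $\pi$ is $\mathbb E[R^*-R^\pi]$. Let $\mathrm{Reg}_T$ be its infimum over feasible online policies, which may randomize and may depend on $\mathcal P$.

Throughout, $\mathcal P$ is *bounded*: $|r|\le\bar r$, $\|a\|\le\bar a$, $\|b\|_\infty\le\bar b$, and $B=\mathbb Eb\ge\underline b\mathbf 1$ with $\underline b>0$. Unmarked norms are Euclidean and vector inequalities are coordinatewise. The letters $c,C$ denote positive constants independent of $T$. We use the bound of Hoffman (1952): the distance from a point to the solution set of a feasible linear system is at most its constraint violation times a constant depending only on the matrix. Proofs of the lemmas are in the Electronic Companion.

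### 3.1 Optimal Dual Prices

For $p\in\mathbb R^m_+$, define
$$\phi_t(p)=p\cdot b_t+(r_t-a_t\cdot p)^+,\qquad f(p)=\mathbb E\phi_t(p).$$
Let $f^*=\min f$ and $D=\arg\min f$. The set $D$ is compact and convex, and $\|p\|_1\le\bar p:=\bar r/\underline b$ on it.

Every decision satisfies $r_tx_t+p\cdot(\ell_t-\ell_{t-1})\le\phi_t(p)$. Summation by parts shows that, for feasible decisions and any prices $p_{t_1+1}\ge\dots\ge p_{t_2}\ge0$,
$$\sum_{t_1<t\le t_2}r_tx_t+p_{t_2}\cdot\ell_{t_2}\le p_{t_1+1}\cdot\ell_{t_1}+\sum_{t_1<t\le t_2}\phi_t(p_t).\tag{1}$$

The following assumption is used only in Theorem 2.

**Assumption 1.** For any distinct $p,q\in D$, $\Pr(\phi_t(p)\ne\phi_t(q))>0$.

It holds whenever $\mathbb E\,\mathrm{Cov}(b\mid r,a)$ is nonsingular. It also holds for the hard instance of Chen et al., where replenishment is deterministic.

### 3.2 The Leontief Condition

Let $V=\mathrm{span}(D-D)$. The pointed polyhedral cone $\mathcal C=V\cap\mathbb R^m_+$ consists of the directions in which prices can rise within $D$. Choose a unit vector on each of its extreme rays, and call these vectors the *elementary directions*. The *headroom* in direction $e$ is
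$$h_e(q)=\max\{\lambda\ge0:q+\lambda e\in D\},\qquad q\in D.$$

**Definition 1 (Leontief Condition).** $D$ is *Leontief* if $h_e$ is affine on $D$ for every elementary direction $e$.

For a polytope, this means that exactly one facet has an outer normal with positive inner product with $e$. Indeed, $h_e$ vanishes on each such facet and is positive on the relative interior, and a nonzero affine function cannot vanish on two facets. Conversely, a single such facet makes $h_e$ affine.

**Examples.**

1. If the optimal price is unique, then $\mathcal C=\{0\}$ and the condition holds. It also holds whenever $m=1$.
2. Suppose there are finitely many order types $(R_i,A_i)$ with $R_i>0$ and $A_i\ge0$, possibly together with empty orders. Suppose supply matches demand, so that $B=\mathbb Ea$. Then $f(p)=\mathbb Er+\mathbb E(a\cdot p-r)^+$ and $D=\{p\ge0:A_i\cdot p\le R_i\ \forall i\}$. This set is Leontief exactly when no resource appears in two of its irredundant constraints $A_i\cdot p\le R_i$.
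3. In the instance of Chen et al. with bundle reward $R>0$, we get $D=\{p\ge0:p_1,p_2\le\frac32,\ p_1+p_2\le\frac R2\}$. The condition fails exactly when $3<R<6$.

For an affine function $\psi$ on $D$, define
$$\Gamma\psi(q)=\min\{\psi(p):p\in D,\ p\ge q\}.$$
This is the largest nondecreasing minorant of $\psi$. We write $\Gamma y$ when $\psi(p)=p\cdot y$.

**Lemma 1.** $D$ is Leontief if and only if $\Gamma y$ is affine on $D$ for every $y\in\mathbb R^m$.

### 3.3 Trades

A *rule* maps tuples to acceptance probabilities. Define
$$\sigma(u)=\max_{p\in D}p\cdot u,\qquad \omega(\epsilon)=\max\{\mathrm{dist}(p,D):p\ge0,\ f(p)-f^*\le\epsilon\,\mathrm{dist}(p,D)\}.$$
The next lemma shows that $\sigma(u)$ is, to first order, the cost of gaining net inventory $u$ by changing some decisions. We call such a change a *trade*.

**Lemma 2.** For $\|u\|\le\underline b/2$ there is a rule $x^u$ with $\mathbb E[b-ax^u]\ge u$ and $\mathbb E[rx^u]=f^*-g(u)$, where
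$$\sigma(u)\le g(u)\le\sigma(u)+\|u\|\,\omega(\|u\|).$$
The function $\omega$ is finite on $[0,\underline b/2]$ and tends to $0$ at $0$. If $(r,a)$ has finite support, then $D$ is a polytope and $\omega$ vanishes near $0$.

We call $x^0$ the *base rule*. With independent uniform variables $U_t$, set
$$x^0_t=\mathbb I\{U_t\le x^0(Z_t)\},\qquad d=\mathbb E[b_t-a_tx_t^0]\ge0,\qquad \xi_t=b_t-a_tx^0_t-d.$$
The *shocks* $\xi_t$ are bounded, i.i.d. and centered.

For $p\in D$, take expectations in $\phi_t(p)\ge r_tx^0_t+p\cdot(b_t-a_tx_t^0)$. This gives $f^*\ge f^*+p\cdot d$, so $p\cdot d=0$ and equality holds almost surely. By continuity in $p$, almost surely
$$\phi_t(p)=r_tx_t^0+p\cdot\xi_t\quad\text{for all }p\in D.\tag{2}$$

**Lemma 3 (Execution).** Let $\theta\in(0,1]$, and let $w_t$ be chosen before period $t$ with $\|w_t\|\le\theta\underline b/2$. In period $t$, follow the rule $x^{w_t/\theta}$ with probability $\theta$, and otherwise set $x_t=x_t^0$. Then
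$$b_t-a_tx_t\ge\xi_t+w_t+\zeta_t,\qquad r_tx_t\ge r_tx^0_t-\sigma(w_t)-\|w_t\|\,\omega(\|w_t\|/\theta)+\zeta'_t,$$
where $\zeta_t,\zeta_t'$ are martingale differences with second moments at most $C\theta$. If $D$ is full-dimensional, then also $\mathbb E\|\zeta_t\|^2\le C\,\mathbb E\|w_t\|$.

**Lemma 4 (Repair).** Let $\pi$ be an online policy that may drive inventory negative, and let $M=\max_t\|\ell_t^-\|_\infty$ be its largest deficit. Then some feasible online policy has expected reward at least $\mathbb ER^\pi-C(1+\mathbb EM)$.

## 4. A Planner That Matches Hindsight

Group the periods into blocks with total shocks $\xi^1,\dots,\xi^K$. By (1) and (2), the hindsight reward exceeds the base reward by at most
$$H(\xi^1,\dots,\xi^K)=\min\Big\{\sum_kp_k\cdot\xi^k:\ p_k\in D,\ p_1\ge\dots\ge p_K\Big\}.$$
We now attain $H$ online in an idealized system where a trade $u$ is instantaneous and costs $\sigma(u)$. Throughout this section, $D$ is Leontief.

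**Lemma 5.** There is a constant $\kappa_0$ such that every $y\in\mathbb R^m$ has a *restoring trade* $u$ satisfying $y+u\ge0$, $\|u\|\le\kappa_0\|y^-\|$, and
$$q\cdot(y+u)-\sigma(u)=\Gamma y(q)\quad\text{for all }q\in D.$$

Thus one trade is optimal whatever the inventory later turns out to be worth.

The planner must also sell its leftover stock. If $D$ is a polytope, triangulate the standard simplex so that $v\mapsto\sigma(-v)$ is affine on each cell. Let $g_i\in\mathbb R^m_+$ be the vertices. The barycentric coordinates extend homogeneously to Lipschitz functions $\lambda_i\ge0$ on $\mathbb R^m_+$, with
$$v=\sum_i\lambda_i(v)g_i,\qquad \sigma(-v)=\sum_i\lambda_i(v)\,\sigma(-g_i).\tag{3}$$
Let $\kappa_1$ be $1+\kappa_0$ times their largest Lipschitz constant.

**Algorithm 1 (Planner).** The inputs are $K$ and a bound $\delta$ on the norms of the shocks. Set $v_0=0$ and $S_0=0$. When $\xi^k$ is revealed:

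1. Let $u'_k$ be a restoring trade for $v_{k-1}+\xi^k$, and set $v_k=v_{k-1}+\xi^k+u_k'$.
2. Define the cumulative sales $S_k$. If $D$ is a polytope, set $S_k=\sum_i\big(\lambda_i(v_k)-(K-k)\kappa_1\delta\big)^+g_i$. Otherwise, set $S_k=0$ for $k<K$ and $S_K=v_K$.
3. Output $u_k=u_k'-(S_k-S_{k-1})$.

**Proposition 1.** There is a constant $\kappa$, depending only on $D$, such that:

- (a) $\sum_{j\le k}(\xi^j+u_j)\ge0$ and $u_k\le\kappa\delta\mathbf 1$ for every $k$.
- (b) $-\sum_k\sigma(u_k)\ge H(\xi^1,\dots,\xi^K)$.
- (c) $\|u_k\|\le\kappa K\delta$. If $D$ is a polytope, then $\|u_k\|\le\kappa\delta$.
- (d) If $D$ is full-dimensional, then $\sum_k\|u_k\|\le\kappa\max_k\|\xi^1+\dots+\xi^k\|$.

*Proof.* Since $v_{k-1}\ge0$, we have $\|u'_k\|\le\kappa_0\delta$ and $\|v_k-v_{k-1}\|\le(1+\kappa_0)\delta$.

In the polytope case, $\lambda_i(v_k)$ therefore moves by at most $\kappa_1\delta$ per step, while the threshold in Step 2 falls by exactly $\kappa_1\delta$. Each coefficient in $S_k$ thus increases by an amount in $[0,2\kappa_1\delta]$, and it ends at $\lambda_i(v_K)$.

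In both cases, $S_{k-1}\le S_k\le v_k$ and $S_K=v_K$. This proves (a) and (c). By (3) and the sublinearity of $\sigma$, we also have $\sum_k\sigma(S_{k-1}-S_k)\le\sigma(-v_K)$.

Let $\Psi_k(q)=q\cdot v_k-\sum_{j\le k}\sigma(u_j')$. By Lemma 5, $\Psi_k$ is obtained by applying $\Gamma$ to $p\mapsto\Psi_{k-1}(p)+p\cdot\xi^k$. Induction gives
$$\Psi_k(q)=\min\Big\{\sum_{j\le k}p_j\cdot\xi^j:\ p_j\in D,\ p_1\ge\dots\ge p_k\ge q\Big\}.\tag{4}$$
Hence $H=\min_D\Psi_K=-\sum_k\sigma(u_k')-\sigma(-v_K)$. Sublinearity now gives (b).

For (d), let $D$ contain the ball of radius $\rho$ about $q^0$, and let $Q=\max_k\|\xi^1+\dots+\xi^k\|$. Summation by parts in (4) gives $|\Psi_K(q^0)|\le\bar pQ$. Therefore
$$\rho\sum_k\|u_k'\|\le\sum_k\big(\sigma(u'_k)-q^0\cdot u_k'\big)=q^0\cdot\sum_k\xi^k-\Psi_K(q^0)\le2\bar pQ.$$
The sales are nonnegative vectors with sum $v_K$, and $\|v_K\|\le Q+\sum_k\|u_k'\|$. This proves (d). ∎

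## 5. Regret Bounds for Bounded Distributions

### 5.1 $o(\sqrt T)$ Regret under the Leontief Condition

**Algorithm 2.** The inputs are $\mathcal P$, a block length $L\le T/2$ and $\theta\in(0,1]$.

1. Set $K=\lfloor T/L\rfloor-1$ and $\delta=C_0\sqrt{L\ln(2T/L)}$, where $C_0$ is a large constant. Blocks $1,\dots,K$ have $L$ periods each, and block $K+1$ contains the rest.
2. After block $k\le K$, let $\xi^k$ be the sum of its shocks if that sum has norm at most $\delta$, and $0$ otherwise. Pass $\xi^k$ to Algorithm 1 and obtain $u_k$.
3. Decide as in Lemma 3, with $w_t=u_k/L$ in the $L$ periods after block $k$ and $w_t=0$ in all other periods.
4. Make the resulting policy feasible by Lemma 4.

**Theorem 1.** Suppose $D$ is Leontief.

- (a) $\mathrm{Reg}_T=o(\sqrt T)$.
- (b) Suppose in addition that $D$ is a full-dimensional polytope and that $f(p)-f^*\ge c\,\mathrm{dist}(p,D)^{2+\beta}$ for $p\ge0$ near $D$, where $\beta\ge0$. Then $\mathrm{Reg}_T=O\big(T^{\frac12-\frac1{2(2+\beta)}}\sqrt{\log T}\big)$.

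*Proof.* Both parameter choices below satisfy $\|w_t\|\le\theta\underline b/2$ for large $T$.

Let $Q_k$ be the largest norm of a partial sum of shocks within block $k$, and let $\mathcal E=\sum_{k\le K+1}Q_k\mathbb I\{Q_k>\delta\}$. Hoeffding's maximal inequality gives $\Pr(Q_k>x)\le2m\exp(-cx^2/L)$. By the Cauchy–Schwarz inequality, $\mathbb E\mathcal E\le\delta$ once $C_0$ is large.

Apply (1) to the price path attaining $H$, keeping its last price during block $K+1$. With (2), this gives
$$R^*\le\sum_tr_tx_t^0+H(\xi^1,\dots,\xi^K)+\bar p(\delta+\mathcal E).$$

Consider the policy before repair, at a time $t$ in block $k+1$, and put $u_0=0$. The sum $\sum_{t'\le t}(\xi_{t'}+w_{t'})$ is within $\delta+\mathcal E$ of $\sum_{j\le k}(\xi^j+u_j)-\alpha u_k$ for some $\alpha\in[0,1]$. Lemma 3 and Proposition 1(a) then bound the deficit:
$$M\le(1+\kappa)\delta+\mathcal E+\max_t\|\zeta_1+\dots+\zeta_t\|.$$

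Lemma 3 and Proposition 1(b) bound the reward. With Lemma 4 and Doob's inequality, we obtain
$$\mathrm{Reg}_T\le C\delta+C\Big(\sum_t\mathbb E\|\zeta_t\|^2\Big)^{1/2}+\mathbb E\sum_k\|u_k\|\,\omega\Big(\frac{\|u_k\|}{\theta L}\Big).\tag{5}$$

For (a), fix a small $\eta>0$ and take $L=\lceil\eta T\rceil$ and $\theta=\eta$. Then $K\le1/\eta$ and $\|u_k\|=O_\eta(\sqrt T)$, so the last term of (5) is $o(\sqrt T)$. Thus
$$\limsup_T\mathrm{Reg}_T/\sqrt T\le C\sqrt{\eta\ln(2/\eta)},$$
with $C$ independent of $\eta$. Let $\eta\to0$.

For (b), take $\theta=1$ and $L=\lceil T^{(1+\beta)/(2+\beta)}\rceil$. Proposition 1(d) gives $\mathbb E\sum_k\|u_k\|=O(\sqrt T)$. By the last part of Lemma 3, the middle term of (5) is $O(T^{1/4})$. The growth condition gives $\omega(\epsilon)=O(\epsilon^{1/(1+\beta)})$, so the last term is $O\big(\sqrt T(\delta/L)^{1/(1+\beta)}\big)$. All three terms are within the stated bound. ∎

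### 5.2 $\Omega(\sqrt T)$ Regret without the Leontief Condition

**Theorem 2.** If Assumption 1 holds and $D$ is not Leontief, then $\mathrm{Reg}_T=\Theta(\sqrt T)$.

*Proof.* The base rule has expected reward $Tf^*\ge\mathbb ER^*$ and expected deficit $O(\sqrt T)$. Lemma 4 therefore gives the upper bound.

For the lower bound we may assume $T=2N$, since dropping the last period changes regret by $O(1)$. Write $R^0=\sum_tr_tx_t^0$.

*Step 1: the dilemma.* By Lemma 1, some $G=\Gamma y$ is not affine. This function is convex and lower semicontinuous, so it is not affine on the relative interior of $D$ either. Hence it has two different affine minorants $G_i(q)=\gamma_i-y_i\cdot q$, for $i=1,2$, which touch it at relative interior points $q_i$.

We claim that for some $\Delta>0$, every affine $\psi\le G$ satisfies
$$\min_D(\psi-G_i)\le-\Delta\quad\text{for some }i\in\{1,2\}.\tag{6}$$
Otherwise each affine function $\psi-G_i+\Delta$ is nonnegative on $D$ and at most $\Delta$ at $q_i$. Since $q_i$ is a relative interior point, the function is at most $C\Delta$ on all of $D$. Then $|G_1-G_2|\le C\Delta$ on $D$, which is false for small $\Delta$.

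*Step 2: the events.* Let $\Sigma$ be the covariance of $\xi_t$. By (2), Assumption 1 says that $V\cap\ker\Sigma=\{0\}$. Hence $\mathrm{range}\,\Sigma+V^\perp=\mathbb R^m$. Vectors in $V^\perp$ act as constants on $D$, so we may take $y,y_1,y_2\in\mathrm{range}\,\Sigma$.

Fix $\epsilon>0$. Let $E_0$ be the event that
$$\Big\|\sum_{j\le t}\xi_j-\frac{t\,y}{\sqrt N}\Big\|\le\epsilon\sqrt N\quad\text{for all }t\le N.$$
Let $E_i$ be the corresponding event for the second half of the horizon, with $y_i$ in place of $y$. By Donsker's theorem and the full support of Wiener measure, each event has probability at least some $c_\epsilon>0$ for large $N$.

*Step 3: the online reward.* Fix a feasible online policy $\pi$, and define the affine function
$$\psi(q)=\frac1{\sqrt N}\Big(\sum_{t\le N}r_t(x_t-x_t^0)+q\cdot\ell_N\Big)-\bar p\epsilon.$$
It is nondecreasing because $\ell_N\ge0$. On $E_0$, (1) and (2) give $\psi(p)\le p\cdot y$ on $D$, and hence $\psi\le G$.

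Let $I$ be an index satisfying (6). It is determined by the first half, so $E=E_0\cap E_I$ has probability at least $c_\epsilon^2$. On $E$, applying (1) to the second half with a constant price gives
$$\frac{R^\pi-R^0}{\sqrt N}\le\min_{q\in D}\big(\psi(q)+y_I\cdot q\big)+2\bar p\epsilon\le\gamma_I-\Delta+2\bar p\epsilon.\tag{7}$$

*Step 4: the hindsight reward.* Fix $i$. Since $D$ is compact and convex, the minimax theorem gives
$$\gamma_i=\min_{p,q\in D,\ p\ge q}(p\cdot y+q\cdot y_i)=\sup_{z\ge0}\big[-\sigma(z-y)-\sigma(-z-y_i)\big].$$
Choose $z$ within $\epsilon$ of the supremum. Apply Lemma 3 with $\theta=N^{-1/4}$, taking $w_t=(z-y)/\sqrt N$ in the first half and $w_t=-(z+y_i)/\sqrt N$ in the second. The accumulated $\omega$ terms are $o(\sqrt N)$. Both martingales are uniformly $o(\sqrt N)$ in probability.

On $E_0\cap E_i$, the partial sums of $\xi_t+w_t$ stay within $2\epsilon\sqrt N$ of the nonnegative path that runs linearly from $0$ to $\sqrt Nz$ and back. Put $t_0=\lceil6\epsilon\sqrt N/\underline b\rceil$. This path is $O(1)$ at time $t_0$. So on $E_0\cap E_i$, outside an event of probability $o(1)$:

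- the reward is at least $R^0+\sqrt N(\gamma_i-2\epsilon)$;
- $\sum_{t_0<j\le t}(b_j-a_jx_j)\ge-5\epsilon\sqrt N\,\mathbf 1$ for all $t\ge t_0$;
- $\sum_{j\le t_0}b_j\ge5\epsilon\sqrt N\,\mathbf 1$, by the law of large numbers.

Rejecting the first $t_0$ orders then makes these decisions feasible, at a cost of at most $\bar rt_0$. Thus $R^*-R^0\ge\sqrt N(\gamma_i-C\epsilon)$, with $C$ independent of $\epsilon$.

Combine this with (7) and take $\epsilon$ small. Then $R^*-R^\pi\ge\Delta\sqrt N/2$ with probability at least $c_\epsilon^2-o(1)$, uniformly in $\pi$. Since $R^*\ge R^\pi$ always, the theorem follows. ∎

## 6. Regret Bounds for Finite-Support Distributions

Suppose now that $(r,a)$ takes values in a known list $(R_i,A_i)_{i\in[n]}$. Replenishment may still be continuous and correlated with the order.

A *model* is a pair $\vartheta=(\mu,B)$ consisting of positive type probabilities and a mean replenishment in $[\underline b,\bar b]^m$. The model determines $f$ and $D$, and the rules $x^u$ can be taken to be vectors in $[0,1]^n$. We call a model Leontief if its set $D$ is.

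The *profile* of a set of periods consists of its type frequencies and its average replenishment. Distances between profiles and models are measured in the maximum norm.

**Lemma 6.** Every Leontief model $\vartheta$ has a tolerance $\epsilon(\vartheta)>0$ with the following property. For each $L$ there is a feasible online policy $\pi(\vartheta,L)$ that rejects the first $L$ orders and satisfies
$$R^*-R^\pi\le C_*L$$
on every input whose complete blocks of length $L$ all have profiles within $\epsilon(\vartheta)$ of $\vartheta$. The constant $C_*$ depends only on $m,n,\bar r,\bar a,\bar b,\underline b$.

The learner therefore does not need to detect exact degeneracy. Any sufficiently close Leontief model will do.

By Lindelöf's theorem, there is a countable list of Leontief models $\vartheta_1,\vartheta_2,\dots$ such that the open balls $\mathcal B_j$ of radius $\epsilon(\vartheta_j)/2$ about $\vartheta_j$ cover all Leontief models. This list depends only on the order types and the bounds.

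**Algorithm 3.** Let $\rho_L=\max(1,\bar b)\sqrt{2\ln T/L}$.

1. For $L=1,\dots,\lfloor\sqrt T\rfloor$, reject the order and compute the profile $\widehat\vartheta$ of the first $L$ periods.
2. As soon as some $j$ satisfies $\|\widehat\vartheta-\vartheta_j\|_\infty+2\rho_L\le\epsilon(\vartheta_j)$, take the first such $j$ and follow $\pi(\vartheta_j,L)$ from then on.
3. If this never happens, run Algorithm 1 of Chen et al. (2026) on the remaining periods.

**Theorem 3.** Every Leontief model has a neighborhood on which Algorithm 3 has regret $O(\log T)$, uniformly over the neighborhood. The same bound holds when the input is a uniformly random ordering of $T$ fixed tuples whose profile lies in that neighborhood. For every other finite-support distribution, the regret is $\widetilde O(\sqrt T)$.

*Proof.* Let $\vartheta$ be the true model, or the overall profile in the random-order case. Let $E$ be the event that, for every $L$, every window of $L$ consecutive periods has profile within $\rho_L$ of $\vartheta$. Hoeffding's inequality holds both with and without replacement (Hoeffding 1963), so $\Pr(E^c)\le2(m+n)/T^2$. The complement of $E$ thus contributes $O(1)$ regret.

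Suppose $E$ holds and the algorithm commits to $\vartheta_j$ at time $L$. Every block profile is then within $2\rho_L+\|\widehat\vartheta-\vartheta_j\|_\infty\le\epsilon(\vartheta_j)$ of $\vartheta_j$. By Lemma 6, the regret is at most $C_*L$.

If $\vartheta\in\mathcal B_j$, then on $E$ the test succeeds no later than the first $L$ with $3\rho_L\le\epsilon(\vartheta_j)/2$. This $L$ is $O(\log T)$ and is below $\sqrt T$ for large $T$. The first two claims follow.

For the last claim, any commitment has $L\le\sqrt T$. If there is none, then conditionally on the first $\lfloor\sqrt T\rfloor$ periods, (1) bounds the expected hindsight reward by $Tf^*+O(\sqrt T)$. The proof of Theorem 1 of Chen et al. shows that, for every bounded distribution, their algorithm earns at least $Tf^*-\widetilde O(\sqrt T)$ in expectation. ∎

**Corollary 1.** For a finite-support distribution satisfying Assumption 1, $\mathrm{Reg}_T=O(\log T)$ if $D$ is Leontief, and $\mathrm{Reg}_T=\Theta(\sqrt T)$ otherwise.

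## 7. Regret Bounds for Single-Resource Distributions

Let $m=1$. In each period, one unit is replenished with probability $\frac12$. Independently, an order for one unit arrives with probability $\frac12$; otherwise $(r,a)=(0,0)$. An order pays $1+Y$, where $Y\in[0,1]$ is independent of everything else and has distribution function $F$.

**Theorem 4.**

- (a) If $Y$ is uniform on $\{0,1\}$, then $\mathrm{Reg}_T=\Theta(\log T)$.
- (b) If $F(y)=y^{1+\beta}$ with $\beta\ge0$, then
$$c\,T^{\frac12-\frac1{2(2+\beta)}}\le\mathrm{Reg}_T\le C\,T^{\frac12-\frac1{2(2+\beta)}}\sqrt{\log T}$$
for large $T$.

For comparison, suppose $\lfloor T/2\rfloor$ units are provided at the start instead. The regret in (a) is then $O(1)$ (Arlotto and Gurvich 2019). In (b) it is $\widetilde O(T^{\frac12-\frac1{2(1+\beta)}})$, and $O(\log^2T)$ when $\beta=0$ (Besbes et al. 2024). Part (b) also shows that no fixed exponent below $\frac12$ is possible in Theorem 1(a).

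Let $X_t=\sum_{j\le t}(b_j-a_j)$, a lazy simple random walk. Let $\tau_k$ be its first visit to $-k$, and let $M=\max\{k:\tau_k\le T\}$. If $J_t$ orders have been rejected by time $t$, then $\ell_t=X_t+J_t$. The reward equals $\sum_tr_t-M-\mathrm{Cost}$, where
$$\mathrm{Cost}=(J_T-M)+\sum_{\text{rejected}}Y.$$
Regret is the difference between the expected online and hindsight costs.

**Lemma 7.** The expected hindsight cost is at most
$$1+\sum_{1\le k\le\sqrt{2T\ln T}}\int_0^1\exp(-kF(y)/4)\,dy.$$

*Proof of Theorem 4.* We have $D=[0,1]$ and $f(p)-f^*=\frac12\int_0^{p-1}F(y)\,dy$ for $p\ge1$. The upper bounds therefore follow from Theorems 3 and 1(b).

For the lower bounds, we use three standard consequences of the reflection principle:
$$\Pr(\tau_1>T)\ge\frac c{\sqrt T},\qquad\sum_k\Pr(\tau_k\le T/2)\ge c\sqrt T,\qquad\Pr(\tau_{2s}\le s^2)\ge c\ \text{ for }s\ge2.$$

Fix a feasible online policy and an integer $s\ge2$ with $s^2\le T/2$. Since $J_T-M\ge\ell_{\tau_M}$, the strong Markov property gives
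$$\mathbb E[J_T-M]\ge\frac c{\sqrt T}\sum_k\mathbb E\big[\ell_{\tau_k}\mathbb I\{\tau_k\le T/2\}\big].\tag{8}$$

Let $P_k$ be the sum of $Y$ over orders rejected during $(\tau_k,\min(\tau_{k+2s},T)]$, and let $E_k=\{\tau_k\le T/2,\ \ell_{\tau_k}<s\}$. If $E_k$ holds and $\tau_{k+2s}\le T$, feasibility forces more than $s$ rejections in this interval.

Suppose that on $E_k$, the conditional mean of $P_k$ given the history up to $\tau_k$ is at least $\chi$. Each period belongs to at most $2s$ of the intervals. Adding their contribution to (8) gives
$$\mathbb E\,\mathrm{Cost}\ge\min\Big(\frac{cs}{\sqrt T},\frac\chi{2s}\Big)\sum_k\Pr(\tau_k\le T/2)\ge c\min\Big(s,\frac{\chi\sqrt T}s\Big).\tag{9}$$

In case (a), with probability $8^{-2s}$ each of the next $2s$ periods brings an order with $Y=1$ and no replenishment. So we may take $\chi=8^{-2s}$. With $s=\lfloor\ln T/(8\ln8)\rfloor$, we have $\chi\ge T^{-1/4}$, and (9) is $\Omega(\log T)$. The hindsight cost is $O(1)$ by Lemma 7.

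In case (b), let $y=(4s)^{-1/(1+\beta)}$. With probability at least $c$, the walk falls by $2s$ within $s^2$ periods. Given the walk, the expected number of orders with $Y\le y$ in those periods is at most $s/4$. So with conditional probability at least $\frac12$ there are at most $s/2$ of them, and then $P_k\ge sy/2$. We may therefore take $\chi=csy$.

With $s=\lfloor T^{\frac12-\frac1{2(2+\beta)}}\rfloor$, (9) is $\Omega(s)$. By Lemma 7, the hindsight cost is $\widetilde O(T^{\frac12-\frac1{2(1+\beta)}})=o(s)$. ∎

## 8. Conclusion and Future Directions

Under Assumption 1, replenishment forces square-root regret exactly when the optimal dual set violates the Leontief condition. With finitely many order types, every other instance admits logarithmic regret without knowledge of the distribution.

Three questions remain open here. We do not determine which finite-support Leontief instances admit bounded regret. We do not show that the $o(\sqrt T)$ guarantee for general distributions survives when the distribution must be learned. Finally, we do not classify the non-Leontief instances that violate Assumption 1.

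# Electronic Companion

## EC.1 Omitted Proofs in Section 3

### Proof of Lemma 1

Suppose $D$ is Leontief. For affine $\psi$ and an elementary direction $e$, define
$$\Gamma_e\psi(q)=\min_{0\le\lambda\le h_e(q)}\psi(q+\lambda e)=\psi(q)-(\partial_e\psi)^-h_e(q).$$
This function is affine and at most $\psi$. It is also at least every nondecreasing minorant of $\psi$.

Apply the finitely many operators $\Gamma_e$ cyclically, starting from $\psi$. The result is a decreasing sequence of affine functions bounded below by $\Gamma\psi$. It converges to an affine function $\psi_\infty\ge\Gamma\psi$.

Successive differences tend to zero, and $h_e>0$ on the relative interior of $D$. Hence $\partial_e\psi_\infty\ge0$ for every $e$. The elementary directions generate $\mathcal C$, so $\psi_\infty$ is a nondecreasing minorant of $\psi$. Therefore $\Gamma\psi=\psi_\infty$, which is affine.

Conversely, suppose every $\Gamma y$ is affine. Fix $e$, and let $J$ be the set of its zero coordinates. If $z\in\mathcal C$ vanishes on $J$, then $e-\lambda z\in\mathcal C$ for small $\lambda>0$. By extremality, $z$ is a multiple of $e$.

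Put $y_\Lambda=\Lambda\mathbf 1_J-e$. By compactness, as $\Lambda\to\infty$,
$$\Gamma y_\Lambda(q)-q\cdot y_\Lambda=\min\{\Lambda\mathbf 1_J\cdot z-e\cdot z:\ z\ge0,\ q+z\in D\}\longrightarrow-h_e(q).$$
A pointwise limit of affine functions is affine, so $h_e$ is affine. ∎

### Proof of Lemma 2

The set of pairs $(\mathbb E[rx],\mathbb E[ax])$ over all rules $x$ is convex and compact. Rejecting everything satisfies $\mathbb E[b-ax]\ge u$ strictly. By Lagrangian duality, the largest expected reward under this constraint is attained and equals $\min_{p\ge0}[f(p)-p\cdot u]$. We fix an optimal rule measurably in $u$. Thus
$$g(u)=\max_{p\ge0}\big[p\cdot u-(f(p)-f^*)\big]\ge\sigma(u).$$

At a maximizer $p$,
$$\sigma(u)\le g(u)\le\sigma(u)+\|u\|\,\mathrm{dist}(p,D)-(f(p)-f^*).$$
Hence $f(p)-f^*\le\|u\|\,\mathrm{dist}(p,D)$, so $\mathrm{dist}(p,D)\le\omega(\|u\|)$. This gives the upper bound on $g$.

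Since $f(p)\ge\underline b\|p\|_1$, the sets defining $\omega(\epsilon)$ are compact for $\epsilon\le\underline b/2$. They decrease to $D$ as $\epsilon\to0$, so $\omega(\epsilon)\to0$.

With finite support, $f$ is polyhedral, and Hoffman's bound gives $f(p)-f^*\ge c\,\mathrm{dist}(p,D)$. Then $\omega(\epsilon)=0$ for $\epsilon<c$. ∎

### Proof of Lemma 3

Let $\zeta_t$ and $\zeta_t'$ be $-a_t(x_t-x_t^0)$ and $r_t(x_t-x_t^0)$, each centered by its conditional mean given the past. Conditionally on the past, the mean of $b_t-a_tx_t$ is at least $w_t$, and the mean of $r_tx_t$ is $f^*-\theta g(w_t/\theta)$. Lemma 2 gives both inequalities. The second moments are at most $C\theta$ because $\Pr(x_t\ne x_t^0)\le\theta$.

Now let $D$ contain the ball of radius $\rho$ about $q^0$. By (2), $r_t-a_t\cdot p$ does not change sign on $D$. Therefore $|r_t-a_t\cdot q^0|\ge\rho\|a_t\|$, and
$$\|a_t\|^2\,\mathbb I\{x_t\ne x_t^0\}\le\frac{\bar a}\rho\,(r_t-a_t\cdot q^0)(x_t^0-x_t).$$
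Since $q^0\cdot d=0$, the conditional mean of $(r_t-a_t\cdot q^0)(x_t^0-x_t)$ is at most $\theta g(w_t/\theta)-q^0\cdot w_t\le C\|w_t\|$. ∎

### Proof of Lemma 4

Simulate $\pi$ alongside a separate reserve. Before each period, check whether the reserve plus the simulated inventory is at least $\bar a\mathbf 1$. If it is, show the arrival to $\pi$ and copy its decision. Otherwise *pause*: reject the order, add the replenishment to the reserve, and do not advance the simulation. This policy is feasible.

The choice to pause is made before the arrival is seen. We may therefore draw paused and unpaused arrivals from two independent i.i.d. sequences. Let $M$ be the deficit of a full $T$-period run of $\pi$ on the unpaused sequence.

No pause occurs once the reserve reaches $(M+\bar a)\mathbf 1$. By Wald's identity, the expected number of pauses is at most $m(\mathbb EM+\bar a+\bar b)/\underline b$. Each pause removes one period from the end of the simulated run and so costs at most $\bar r$. ∎

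## EC.2 Omitted Proof in Section 4

### Proof of Lemma 5

By Lemma 1, the function
$$\chi(q)=q\cdot y-\Gamma y(q)=\max\{-(p-q)\cdot y:\ p\in D,\ p\ge q\}$$
is affine on $D$. It takes values in $[0,\mathrm{diam}(D)\|y^-\|]$, and it vanishes at any maximizer of $\mathbf 1\cdot q$ over $D$. Write $\chi(q)=\text{const}-w\cdot q$ with $w\in V$. Since $D$ contains a ball relative to its affine hull, $\|w\|\le C\|y^-\|$.

On $D$, $\Gamma y(q)$ equals $q\cdot(y+w)$ up to a constant, and it is nondecreasing. So $y+w$ lies in the dual cone of $\mathcal C$, which is $\mathbb R^m_++V^\perp$. Hence the linear system
$$z\ge0,\qquad\mathrm{proj}_Vz=\mathrm{proj}_V(y+w)$$
is feasible. The point $y^+$ violates it by at most $\|y^-\|+\|w\|$. By Hoffman's bound, the solution $z$ nearest to $y^+$ satisfies $\|z-y\|\le\kappa_0\|y^-\|$.

Put $u=z-y$. Then $u-w\in V^\perp$, so $\chi(q)=\text{const}-u\cdot q$ on $D$. Since $\min_D\chi=0$, the constant is $\sigma(u)$. This is the claimed identity. ∎

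## EC.3 Omitted Proof in Section 6

### Proof of Lemma 6

*Parameters.* All objects refer to the model $\vartheta$. Let $i_t$ be the type in period $t$. Here we use the fractional base rule and set $\xi_t=b_t-a_tx^0_{i_t}-d$. Every type has positive probability and $p\cdot d=0$ on $D$. So (2), with $x^0_{i_t}$ in place of $x_t^0$, holds for every input.

Put $\delta=(\sqrt m+n\bar a)\epsilon L$. A block whose profile is within $\epsilon$ of $\vartheta$ has total shock of norm at most $\delta$. By Lemma 2, we can choose $\epsilon=\epsilon(\vartheta)>0$, independently of $L$, so that
$$\epsilon\le\tfrac12\min(\underline b,\min_i\mu_i),\qquad\delta\le L,\qquad2\kappa\delta/L\le\underline b/2,\qquad\omega(2\kappa\delta/L)=0.$$

*The policy.* Let $W=\lceil2(1+(n+1)\bar a)/\underline b\rceil$. Reject all orders in the first $W$ blocks and in the final incomplete block. Number the other blocks $1,\dots,K+1$. If there are fewer than two of them, then $T=O(L)$ and rejecting everything suffices.

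After block $k\le K$, pass its total shock $\xi^k$ to Algorithm 1 and obtain $u_k$. Put $u_0=0$. In block $k+1$, give the $j$-th order of type $i$ the weight
$$x_i^0+\alpha_{ij}\big(x_i^{2u_k/L}-x_i^0\big)\in[0,1],\qquad\alpha_{ij}=\min\{1,(\mu_iL/2-j+1)^+\}.$$
Accept an order exactly when it raises the integer part of the cumulative weight of its type. If a block violates the profile condition, or an acceptance would be infeasible, reject all orders from then on.

*Effect of the weights.* Consider an input that satisfies the hypothesis, and treat the weights as fractional decisions. Each block has at least $\mu_iL/2$ orders of type $i$, so their $\alpha_{ij}$ sum to $\mu_iL/2$.

By Lemma 2 and Proposition 1(c), the reward in block $k+1$ equals its base reward minus $\frac L2g(2u_k/L)=\sigma(u_k)$. The net inflow in that block is at least
$$\xi^{k+1}+Ld+\tfrac L2(2u_k/L-d)\ge\xi^{k+1}+u_k.$$

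*Feasibility.* By Proposition 1(a), the cumulative fractional inflow since the start of block 1 is at least $-\delta\mathbf 1$ at the end of each block. Rounding changes each coordinate by at most $n\bar a$. Within a block, a coordinate falls by at most $\bar aL$. The first $W$ blocks supply at least $W\underline bL/2\ge\delta+n\bar a+\bar aL$ of each resource. So no acceptance is infeasible.

*Reward.* By Proposition 1(b), the reward is at least the base reward in blocks $1,\dots,K+1$, plus $H(\xi^1,\dots,\xi^K)$, minus $n\bar r$ for rounding.

Extend the price path attaining $H$ by its first value before block 1 and by its last value after block $K$. At most $(W+2)L$ periods lie outside blocks $1,\dots,K$, and each has $\phi_t\le\bar r+\bar p(\bar a+\bar b)$. Now (1) and (2) give $R^*-R^\pi\le C_*L$. ∎

## EC.4 Omitted Proof in Section 7

### Proof of Lemma 7

For $k=1,\dots,M$, reject the order with the smallest $Y$ among those that have arrived by time $\tau_k$ and are not already rejected. Accept all other orders. This is feasible because $X_t\ge-k$ before $\tau_{k+1}$, and it has $J_T=M$. The $k$-th rejection costs at most $Y_{(k)}$, the $k$-th smallest value seen by time $\tau_k$.

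Fix $y$. Let $X'_t$ be $X_t$ plus half the number of orders with $Y\le y$ up to time $t$. Its increments lie in $[-1,1]$ and have mean $F(y)/4$. By Hoeffding's lemma, $\exp(-F(y)X'_t/2)$ is a supermartingale.

If $Y_{(k)}>y$, then $X'_{\tau_k}<-k/2$. The maximal inequality therefore gives $\Pr(Y_{(k)}>y)\le\exp(-kF(y)/4)$. Integrating over $y$ bounds the terms with $k\le\sqrt{2T\ln T}$.

The remaining terms contribute at most $T\Pr(M>\sqrt{2T\ln T})\le1$, by Hoeffding's maximal inequality. ∎
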